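\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\la{\lambda}
\newcommand\tth{\theta}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\MM{\mathfrak M}
\newcommand\LL{\mathfrak L}
\newcommand\wt{\widetilde}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\LA{{\mathsf L}}
\newcommand\ME{{\mathsf M}}
\newcommand\zz{{z,z'}}
\newcommand\zxi{{z,z',\xi}}
\newcommand\FS{F\!S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonality of Laguerre and Meixner functions]
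{A short proof of the orthogonality of\\ the Laguerre and Meixner symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reprove Olshanski's theorem that the Laguerre and Meixner symmetric functions
are orthogonal bases for the z-measures. The orthogonality relations are derived
from one cofactor expansion and the binomial series. The measure on the Thoma cone
is constructed along the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

In \cite{Ol12}, Olshanski constructed two inhomogeneous bases $\{\LL_\nu\}$ and
$\{\MM_\nu\}$ of the algebra $\Sym$ of symmetric functions, indexed by Young
diagrams. They are the Laguerre symmetric functions, with parameters $(z,z')$, and
the Meixner symmetric functions, with parameters $(z,z',\xi)$. His main result is
that both bases are orthogonal, with explicit norms. This holds formally for complex
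parameters, and in a Hilbert space when the parameters satisfy a positivity condition.

The purpose of this paper is to prove the whole of this result by a short elementary
argument. The idea is to pair $\MM_\nu$ with the Frobenius--Schur function $\FS_\mu$,
rather than with $\MM_\mu$. As a function on Young diagrams, $\FS_\mu$ counts the
ways to grow a diagram from $\mu$ box by box. Adding one box acts on $\Sym$ through a
triangular operator, so the sum over the number of added boxes is a binomial series.
Its value turns out to be a multiple of $\FS_\nu(\mu)$, which is zero unless
$\nu\subseteq\mu$. This vanishing is the orthogonality.

\subsection{Description of results}

All notation is defined in Section \ref{sect2}. In particular,
$w(\nu)=(z)_\nu(z')_\nu$ is a product over the boxes of $\nu$.

\medskip

1) For all complex $z$, $z'$ and $\xi\ne1$, the formal moment functionals satisfy
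$$
\varphi^\LA(\LL_\mu\LL_\nu)=\de_{\mu\nu}\,w(\nu),\qquad
\varphi^\ME(\MM_\mu\MM_\nu)=\de_{\mu\nu}\,\frac{\xi^{|\nu|}}{(1-\xi)^{2|\nu|}}\,w(\nu).
$$
This is Theorem \ref{thm.formal} below and \cite[Theorem 5.4]{Ol12}.

\medskip

2) For admissible $(z,z')$ and $0<\xi<1$, the functional $\varphi^\ME$ is the
expectation under the z-measure $P_\zxi$ on Young diagrams. The $\MM_\nu$ with
$w(\nu)>0$ are an orthogonal basis of $\ell^2(\Y,P_\zxi)$. This is Theorem
\ref{thm.M} below and \cite[Theorem 5.27]{Ol12}.

\medskip

3) For admissible $(z,z')$, the functional $\varphi^\LA$ is the expectation under the
lifted z-measure $\wt P_\zz$ on the Thoma cone $\wt\Om$. The $\LL_\nu$ with $w(\nu)>0$
are an orthogonal basis of $L^2(\wt\Om,\wt P_\zz)$, and $\wt P_\zz$ is the scaling
limit of $P_\zxi$. This is Theorem \ref{thm.L} below, which covers
\cite[Proposition 5.17, Theorems 5.18 and 5.28]{Ol12}. The existence of the measure
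is proved, not assumed.

\medskip

Apart from basic facts about symmetric functions and measures, we quote only Aitken's
determinant \eqref{aitken} and the theorems of Stone--Weierstrass and Prokhorov. No
statement of \cite{Ol12} is used. The standard facts needed to define $\FS_\nu$ are
reproved in the Appendix.

\subsection{Notes}

The proof in \cite{Ol12} first develops the Laguerre and Meixner polynomials in $N$
variables and then continues analytically in $N$. For the measures it invokes the
coherency of the z-measures and the Vershik--Kerov boundary theory
\cite{VK81}, \cite{KOO98}, and it treats the two density statements and the scaling
limit by three separate arguments. Below, $z$ and $z'$ stay fixed, neither of those
two results is needed, and one lemma serves for both density statements and for the
limit. Continuation in $N$ has also been used with the Jack parameter
\cite{DH12}, \cite{Ko18}.

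The closest earlier work is Petrov's \cite{Pe13}. For a class of branching graphs
with positive measures, he proves the Meixner orthogonality in $\ell^2$ by realizing
the functions as matrix elements of the $\mathfrak{sl}(2)$-module given by Kerov's
operators \cite{Ok01}. In that approach orthogonality comes from unitarity, which
calls for exponentiating unbounded operators (see \cite[Proposition 4.8]{Pe11} for
the technique). The proof below uses no representation, and all its exponentials are
finite sums. It needs no positivity for item 1), and it includes the Thoma cone.
Petrov's setting is more general in that it allows other graphs. In finitely many
variables there is also an approach by generating functions, due to Shibukawa
\cite{Sh14} and to Kawamoto and Shibukawa \cite{KS26}.

Several ingredients are borrowed. The statement of Lemma \ref{lem.box} is the formula
of Borodin and Olshanski for the action of the ``up'' operator on $\FS_\nu$
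\cite[\S4]{BO09}; its case $\la=\nu$ is Kerov's identity. We prove it directly from
Aitken's determinant. The operator $A$ of Section \ref{sect3} generates the pure birth
process of \cite{BO06}, and in Lie-theoretic terms Proposition \ref{prop.binom}
expresses a Gauss decomposition in $SL(2)$. Exponential formulas like \eqref{exp} go
back to Lassalle; see \cite{DH12}. The scaling from $\MM_\nu$ to $\LL_\nu$ is taken
from \cite{Ol12}. Obtaining boundary measures as limits of rescaled diagrams is the
idea of Vershik and Kerov, and the test functions in Lemma \ref{lem.dense} appear in
\cite{BO13}. What we add is the derivation of orthogonality from the binomial series
and a vanishing property, and the resulting short route through the whole theorem.

The expression of the Laguerre operator as a differential operator
\cite[Theorem 4.10]{Ol12} plays no role in orthogonality and is not treated here.

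\section{The Laguerre and Meixner symmetric functions}\label{sect2}

\subsection{Preliminaries on Young diagrams}

Let $\Y$ be the set of Young diagrams. For $\la\in\Y$, let $|\la|$ be the number of
boxes and $\ell(\la)$ the number of rows. Let $\la^+$ and $\la^-$ be the sets of
addable and removable boxes. The box $\square$ in row $i$ and column $j$ has content
$c(\square)=j-i$. Fix $z,z'\in\C$ and put
$$
q(k)=(z+k)(z'+k),\qquad q(\square)=q(c(\square)).
$$
For $\mu\subseteq\la$ put
$$
w(\la/\mu)=\prod_{\square\in\la/\mu}q(\square),\qquad
d(\la/\mu)=\frac{\dim\la/\mu}{(|\la|-|\mu|)!},
$$
where $\dim\la/\mu$ is the number of ways to reach $\la$ from $\mu$ by adding one box
at a time. If $\mu\not\subseteq\la$, put $d(\la/\mu)=0$. We abbreviate
$\la/\varnothing$ to $\la$.

Aitken's formula \cite[Corollary 7.16.3]{St99} says that
\begin{equation}\label{aitken}
d(\la/\mu)=\det\left[\frac1{(\la_i-i-\mu_j+j)!}\right]_{i,j=1}^N,
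\qquad N\ge\max(\ell(\la),\ell(\mu)),
\end{equation}
where $1/k!=0$ for $k<0$. It holds for all $\la$ and $\mu$: if $\mu_k>\la_k$, then the
entries with $i\ge k\ge j$ vanish, and so does the determinant.

\subsection{Symmetric functions on the Thoma cone and on $\Y$}

We work with $\Sym=\C[p_1,p_2,\dots]$, where $\deg p_k=k$, and write $S_\nu$ for the
Schur functions. For $\epsi\ne0$, let $R_\epsi$ be the automorphism of $\Sym$ with
$R_\epsi p_k=\epsi^kp_k$.

The \emph{Thoma cone} $\wt\Om$ is the set of triples $\om=(\al,\be,r)$ such that
$$
\al_1\ge\al_2\ge\dots\ge0,\qquad \be_1\ge\be_2\ge\dots\ge0,\qquad
\sum_i(\al_i+\be_i)\le r<\infty,
$$
with the topology of coordinatewise convergence. The \emph{Thoma simplex} is
$\Om=\{r=1\}$. Elements of $\Sym$ become functions on $\wt\Om$ by the rule
$$
p_1(\om)=r,\qquad p_k(\om)=\sum_i\al_i^k-\sum_i(-\be_i)^k\quad(k\ge2).
$$

\begin{lemma}\label{lem.cone}
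The sets $\{r\le C\}$ are compact. The functions $p_k$ are continuous, satisfy
$|p_k|\le r^k$, and separate the points of\/ $\wt\Om$.
\end{lemma}

\begin{proof}
The set $\{r\le C\}$ is closed in a product of copies of $[0,C]$. On it
$\al_i,\be_i\le C/i$, so the series for $p_k$, $k\ge2$, converges uniformly. The bound
on $p_k$ is clear. Finally, for $|u|>r$,
$$
\sum_{k\ge2}p_k(\om)u^{1-k}=\sum_i\frac{\al_i^2}{u-\al_i}-\sum_i\frac{\be_i^2}{u+\be_i}.
$$
The right side is meromorphic on $\C\setminus\{0\}$, and its poles and residues
determine $\al$ and $\be$.
\end{proof}

The modified Frobenius coordinates of $\la$ are $a_i=\la_i-i+\frac12$ and
$b_i=\la'_i-i+\frac12$, where $(i,i)$ runs over the diagonal boxes and $\la'$ is the
transposed diagram. Pad both sequences with zeros. For $\epsi>0$, the map
$\iota_\epsi(\la)=(\epsi a,\epsi b,\epsi|\la|)$ embeds $\Y$ in $\wt\Om$. For
$F\in\Sym$ we write $F(\la)=F(\iota_1(\la))$. Then
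$F(\iota_\epsi(\la))=(R_\epsi F)(\la)$.

\begin{proposition}[\cite{ORV03}; see the Appendix]\label{prop.FS}
For each $\nu\in\Y$ there is a unique $\FS_\nu\in\Sym$, the Frobenius--Schur function,
such that
\begin{equation}\label{FS}
\FS_\nu(\la)=d(\la/\nu)/d(\la),\qquad \la\in\Y.
\end{equation}
It equals $S_\nu$ plus terms of lower degree.
\end{proposition}

\subsection{The two bases and their moment functionals}

Let $\xi\ne1$ and put
$$
\tth=\frac\xi{1-\xi},\qquad\text{so that}\qquad 1+\tth=\frac1{1-\xi}.
$$

\begin{definition}[\cite{Ol12}]\label{def.LM}
The \emph{Laguerre} and \emph{Meixner symmetric functions} are
\begin{align*}
\LL_\nu&=\sum_{\mu\subseteq\nu}(-1)^{|\nu|-|\mu|}\,w(\nu/\mu)\,d(\nu/\mu)\,S_\mu,\\
\MM_\nu&=\sum_{\mu\subseteq\nu}(-\tth)^{|\nu|-|\mu|}\,w(\nu/\mu)\,d(\nu/\mu)\,\FS_\mu.
\end{align*}
Each family is a basis of $\Sym$. The \emph{formal moment functionals} are the linear
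functionals defined by $\varphi^\LA(\LL_\nu)=\varphi^\ME(\MM_\nu)=\de_{\nu\varnothing}$.
\end{definition}

Define operators on $\Sym$ by
$$
K\,\FS_\nu=|\nu|\,\FS_\nu,\qquad
D\,\FS_\nu=\sum_{\square\in\nu^-}q(\square)\,\FS_{\nu\setminus\square}.
$$
Since $D$ lowers the degree, its exponential series is finite on each element. The
definition of $\MM_\nu$ reads
\begin{equation}\label{exp}
\MM_\nu=e^{-\tth D}\FS_\nu.
\end{equation}
Since $D$ lowers the eigenvalue of $K$ by one, we have $DK-KD=D$ and
\begin{equation}\label{conj}
e^DKe^{-D}=K+D,\qquad s^Ke^{-sD}=e^{-D}s^K\quad(s\ne0).
\end{equation}

\section{Orthogonality}\label{sect3}

\subsection{Adding one box}

\begin{lemma}\label{lem.box}
For all $\la,\nu\in\Y$,
\begin{multline*}
\sum_{\square\in\la^+}q(\square)\,d\big((\la\cup\square)/\nu\big)
-\sum_{\square\in\nu^-}q(\square)\,d\big(\la/(\nu\setminus\square)\big)\\
=(zz'+|\la|+|\nu|)\,d(\la/\nu).
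\end{multline*}
\end{lemma}

\begin{proof}
Take $N>\max(\ell(\la),\ell(\nu))$. For $1\le i,j\le N$ put $x_i=\la_i-i$ and
$y_j=\nu_j-j$. By \eqref{aitken}, $d(\la/\nu)$ is
$\De(x,y):=\det[1/(x_i-y_j)!]$. As $q$ is quadratic,
$$
\frac{q(x_i+1)-q(y_j)}{(x_i+1-y_j)!}=\frac{z+z'+1+x_i+y_j}{(x_i-y_j)!}.
$$
Multiply this by the $(i,j)$ cofactor of $\De(x,y)$ and sum over $i$ and $j$. Writing
$e_1,\dots,e_N$ for the standard basis of $\Z^N$, we get
\begin{multline*}
\sum_iq(x_i+1)\De(x+e_i,y)-\sum_jq(y_j)\De(x,y-e_j)\\
=\Big(N(z+z'+1)+\sum_ix_i+\sum_jy_j\Big)\De(x,y).
\end{multline*}
The factor on the right equals $zz'+|\la|+|\nu|-q(-N)$.

On the left, the $i$th term of the first sum adds a box of content $x_i+1$ to $\la$.
If no box can be added in row $i$, the determinant has two equal rows and vanishes.
In the same way, the terms with $j<N$ in the second sum give the sum over $\nu^-$.
For $j=N$ we have $x_N=y_N=-N$, so the last row is $(0,\dots,0,1)$ both in $\De(x,y)$
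and in $\De(x,y-e_N)$, and the two determinants are equal. This term therefore
contributes $-q(-N)\De(x,y)$, which cancels the same term on the right.
\end{proof}

\subsection{Summation against the z-measure}

For $|\xi|<1$, the (complex) \emph{z-measure} has the weights
$$
P_\zxi(\la)=(1-\xi)^{zz'}\xi^{|\la|}\,w(\la)\,d(\la)^2,\qquad\la\in\Y,
$$
with the principal branch of the power. For $F\in\Sym$ set
$$
E(F)=\sum_{n\ge0}\Big(\sum_{|\la|=n}P_\zxi(\la)F(\la)\Big).
$$

Put $A=K+D$. By \eqref{conj}, $A=e^DKe^{-D}$. Hence $A$ is diagonalizable with
eigenvalues $0,1,2,\dots$, and $s^A=e^Ds^Ke^{-D}$ for $s\ne0$.

\begin{proposition}\label{prop.binom}
Let $z,z'\in\C$ and $|\xi|<1$. The series $E(F)$ converges for every $F\in\Sym$, and
for every $\mu\in\Y$
\begin{equation}\label{binom}
E(\FS_\mu\, F)=\tth^{|\mu|}\,w(\mu)\,d(\mu)\cdot\big((1+\tth)^AF\big)(\mu).
\end{equation}
\end{proposition}

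\begin{proof}
Let $U$ act on functions on $\Y$ by
$$
(Uf)(\la)=\sum_{\square\in\la^+}q(\square)\,\frac{d(\la\cup\square)}{d(\la)}\,
f(\la\cup\square).
$$
Divide Lemma \ref{lem.box} by $d(\la)$ and use \eqref{FS}. The result says that
$$
(UF)(\la)=\big((A+zz'+m)F\big)(\la)\qquad\text{whenever }|\la|=m,
$$
first for $F=\FS_\nu$, and then for all $F\in\Sym$ by linearity. The values of $Uf$
on level $m$ depend only on the values of $f$ on level $m+1$. So, by induction on $k$,
$$
(U^kF)(\mu)=\big((A+zz'+m)_k\,F\big)(\mu),\qquad m=|\mu|,
$$
where $(X)_k=X(X+1)\cdots(X+k-1)$. On the other hand, expanding $U^k$ over paths gives
$$
\frac{(U^kF)(\mu)}{k!}=\sum_{\la\supseteq\mu,\ |\la|=m+k}
w(\la/\mu)\,d(\la/\mu)\,\frac{d(\la)}{d(\mu)}\,F(\la).
$$
By \eqref{FS} and the relation $w(\la)=w(\mu)w(\la/\mu)$, it follows that
$$
E(\FS_\mu\, F)=(1-\xi)^{zz'}\xi^m\,w(\mu)\,d(\mu)
\sum_{k\ge0}\frac{\xi^k}{k!}\big((A+zz'+m)_k\,F\big)(\mu).
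$$
Now $F$ is a finite sum of eigenvectors of $A$, and on each of them the series is the
binomial series. Thus it converges to
$(1-\xi)^{-zz'-m}\big((1-\xi)^{-A}F\big)(\mu)$, which gives \eqref{binom}. The case
$\mu=\varnothing$ shows that $E(F)$ converges.
\end{proof}

\subsection{The formal orthogonality relations}

\begin{theorem}\label{thm.formal}
For all $z,z'\in\C$, $\xi\in\C\setminus\{1\}$ and $\mu,\nu\in\Y$,
\begin{align}
\varphi^\ME(\FS_\mu\,\MM_\nu)&=\tth^{|\mu|}(1+\tth)^{|\nu|}\,w(\mu)\,d(\mu/\nu),
\label{mixM}\\
\varphi^\LA(S_\mu\,\LL_\nu)&=w(\mu)\,d(\mu/\nu).\label{mixL}
\end{align}
Consequently,
\begin{equation}\label{orth}
\varphi^\ME(\MM_\mu\MM_\nu)=\de_{\mu\nu}\frac{\xi^{|\nu|}}{(1-\xi)^{2|\nu|}}\,w(\nu),
\qquad \varphi^\LA(\LL_\mu\LL_\nu)=\de_{\mu\nu}\,w(\nu).
\end{equation}
If $|\xi|<1$, then $\varphi^\ME=E$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $|\xi|<1$ and $s=1+\tth$. By \eqref{exp} and \eqref{conj},
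$$
s^A\MM_\nu=e^Ds^Ke^{-sD}\FS_\nu=s^K\FS_\nu=s^{|\nu|}\FS_\nu.
$$
So \eqref{binom} with $F=\MM_\nu$ is \eqref{mixM} with $E$ in place of $\varphi^\ME$.
Taking $\mu=\varnothing$ gives $E(\MM_\nu)=\de_{\nu\varnothing}$, that is,
$E=\varphi^\ME$.

By \eqref{exp}, $\varphi^\ME(F)$ is the coefficient of $\FS_\varnothing$ in
$e^{\tth D}F$. Hence both sides of \eqref{mixM} are polynomials in $\tth$, and
\eqref{mixM} holds for every $\xi\ne1$.

\emph{Step 2.} Let $\xi=1-\epsi$ and set
$$
\FS^\epsi_\nu=\epsi^{|\nu|}R_\epsi^{-1}\FS_\nu,\qquad
\MM^\epsi_\nu=\epsi^{|\nu|}R_\epsi^{-1}\MM_\nu,\qquad
\varphi_\epsi=\varphi^\ME\circ R_\epsi.
$$
As $\epsi\to0$, we have $\FS^\epsi_\nu\to S_\nu$ by Proposition \ref{prop.FS}. Since
$\epsi\tth=\xi\to1$, Definition \ref{def.LM} gives $\MM^\epsi_\nu\to\LL_\nu$. In the
finite-dimensional space of elements of degree at most $n$, convergence of bases
implies convergence of the dual bases. As
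$\varphi_\epsi(\MM^\epsi_\nu)=\de_{\nu\varnothing}$, we obtain
\begin{equation}\label{lim}
\varphi_\epsi\to\varphi^\LA\quad\text{on each such space.}
\end{equation}
Since $R_\epsi$ is multiplicative, \eqref{mixM} becomes
$\varphi_\epsi(\FS^\epsi_\mu\,\MM^\epsi_\nu)=\xi^{|\mu|}w(\mu)d(\mu/\nu)$. Letting
$\epsi\to0$ proves \eqref{mixL}.

\emph{Step 3.} In \eqref{orth} we may assume $|\mu|\le|\nu|$. Expand $\MM_\mu$ or
$\LL_\mu$ by Definition \ref{def.LM}, and apply \eqref{mixM} or \eqref{mixL}. The term
indexed by $\varkappa\subseteq\mu$ contains the factor $d(\varkappa/\nu)$, which
vanishes unless $\varkappa=\mu=\nu$. In that case the term is the value stated in
\eqref{orth}.
\end{proof}

\section{The orthogonality measures}

The pair $(z,z')$ is called \emph{admissible} if $zz'\ne0$ and $w(\nu)\ge0$ for all
$\nu$. We assume this from now on. Taking $\nu=(1)$ and $\nu=(2)$ shows that $zz'>0$
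and that $z+z'$ is real. Hence $\LL_\nu$ is real-valued on $\wt\Om$, and so is
$\MM_\nu$ for real $\xi$. The statements below therefore hold equally for real and
for complex Hilbert spaces.

In the principal series ($z'=\bar z\notin\Z$) and in the complementary series
($k<z,z'<k+1$ for some $k\in\Z$), $q$ is positive on $\Z$. There $w(\nu)>0$ for every
$\nu$, so the bases below consist of all the functions $\MM_\nu$ or $\LL_\nu$.

\subsection{Density and uniqueness}

The \emph{moment functional} of a measure $Q$ on $\wt\Om$ is $F\mapsto\int F\,dQ$,
$F\in\Sym$.

\begin{lemma}\label{lem.dense}
Let $Q$ be a probability measure on $\wt\Om$ with $\int e^{\de r}dQ<\infty$ for some
$\de>0$. Then $\Sym$ is dense in $L^2(Q)$, and no other probability measure has the
same moment functional.
\end{lemma}

\begin{proof}
We claim that a complex measure $\sigma$ on $\wt\Om$ is zero if it annihilates $\Sym$
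and $\int e^{\de r/2}d|\sigma|<\infty$. For $F\in\Sym$, the function
$t\mapsto\int Fe^{-tr}d\sigma$ is holomorphic for $\operatorname{Re}t>-\de/2$. All its
derivatives vanish at $0$, because $r=p_1\in\Sym$. So it vanishes identically.

By Lemma \ref{lem.cone}, the functions $Fe^{-tr}$ with $t>0$ span a subalgebra of
$C_0(\wt\Om)$ that separates points, has no common zero, and is closed under
conjugation. It is dense by the Stone--Weierstrass theorem, so $\sigma=0$.

If $g\in L^2(Q)$ is orthogonal to $\Sym$, apply the claim to $\sigma=\bar gQ$; the
integrability condition follows from the Cauchy--Schwarz inequality. If $Q'$ has the
same moment functional as $Q$, then $\int e^{\de r}dQ'=\int e^{\de r}dQ$ by monotone
convergence, and the claim applies to $\sigma=Q-Q'$.
\end{proof}

\subsection{The Meixner case}

\begin{theorem}\label{thm.M}
Let $(z,z')$ be admissible and $0<\xi<1$.

{\rm(i)} $P_\zxi$ is a probability measure on $\Y$. Every $F\in\Sym$ is
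square-integrable and has expectation $\varphi^\ME(F)$.

{\rm(ii)} The functions $\MM_\nu$ with $w(\nu)>0$ form an orthogonal basis of
$\ell^2(\Y,P_\zxi)$, with squared norms given by \eqref{orth}. The other $\MM_\nu$
vanish almost everywhere.
\end{theorem}

\begin{proof}
The weights are nonnegative, and $E(1)=\varphi^\ME(1)=1$. This holds for every
$\xi\in(0,1)$, so for $1<t<1/\xi$
$$
\sum_{\la\in\Y}t^{|\la|}P_\zxi(\la)=\Big(\frac{1-\xi}{1-t\xi}\Big)^{zz'}<\infty.
$$
Elements of $\Sym$ grow at most polynomially in $|\la|$, so (i) follows from the
equality $E=\varphi^\ME$. Lemma \ref{lem.dense}, applied to $\iota_1(P_\zxi)$, shows
that $\Sym$ is dense. Now (ii) follows from \eqref{orth}.
\end{proof}

\subsection{The Laguerre case and the limit transition}

The \emph{lifting} $\wt P$ of a probability measure $P$ on $\Om$ is the law of the
point $t\om\in\wt\Om$, where $\om$ has law $P$, and $t>0$ is independent of $\om$
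with density $t^{zz'-1}e^{-t}/\Gamma(zz')$.

\begin{theorem}\label{thm.L}
Let $(z,z')$ be admissible.

{\rm(i)} There is a unique probability measure $P_\zz$ on $\Om$ such that
\begin{equation}\label{simplex}
\int_\Om S_\nu\,dP_\zz=\frac{w(\nu)\,d(\nu)}{(zz')_{|\nu|}},\qquad\nu\in\Y.
\end{equation}
Its lifting $\wt P_\zz$ is the unique probability measure on $\wt\Om$ with moment
functional $\varphi^\LA$.

{\rm(ii)} The functions $\LL_\nu$ with $w(\nu)>0$ form an orthogonal basis of
$L^2(\wt\Om,\wt P_\zz)$, with squared norms $w(\nu)$. The other $\LL_\nu$ vanish
almost everywhere.

{\rm(iii)} As $\epsi\downarrow0$, the measures $\iota_\epsi(P_{z,z',1-\epsi})$ converge
to $\wt P_\zz$ on all continuous functions of at most polynomial growth in $r$.
\end{theorem}

\begin{proof}
Take $\nu=\varnothing$ and $\nu=(1)$ in \eqref{mixL}. Since $\LL_{(1)}=p_1-zz'$ and
$d(\mu/(1))=|\mu|\,d(\mu)$, we find
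$$
\varphi^\LA(S_\mu)=w(\mu)d(\mu),\qquad
\varphi^\LA(p_1S_\mu)=(zz'+|\mu|)\,\varphi^\LA(S_\mu).
$$
Hence, for $F$ homogeneous of degree $m$,
\begin{equation}\label{radial}
\varphi^\LA(p_1^kF)=(zz'+m)_k\,\varphi^\LA(F),\qquad k\ge0.
\end{equation}

\emph{Step 1.} By Theorem \ref{thm.M}, the measure
$Q_\epsi=\iota_\epsi(P_{z,z',1-\epsi})$ has moment functional $\varphi_\epsi$. By
\eqref{lim}, every moment of $r$ under $Q_\epsi$ stays bounded as $\epsi\to0$. The
sets $\{r\le C\}$ are compact, so the measures are tight. By Prokhorov's theorem,
each sequence $\epsi\to0$ has a subsequence along which $Q_\epsi$ converges weakly to
a probability measure $Q$. The moment bounds give uniform integrability, so the
convergence extends to continuous functions of polynomial growth in $r$. In
particular, $Q$ has moment functional $\varphi^\LA$.

\emph{Step 2.} By \eqref{radial},
$$
\int e^{r/2}dQ=\sum_{k\ge0}\frac{(zz')_k}{2^k\,k!}<\infty.
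$$
By Lemma \ref{lem.dense}, $Q$ is the only probability measure with moment functional
$\varphi^\LA$. So it does not depend on the subsequence, which proves (iii) with $Q$
in place of $\wt P_\zz$. The same lemma shows that $\Sym$ is dense in $L^2(Q)$.
Together with \eqref{orth}, this proves (ii) for $Q$.

\emph{Step 3.} It remains to identify $Q$ as a lifting. For any probability measure
$P$ on $\Om$ and any $F$ homogeneous of degree $m$, we have
$\int F\,d\wt P=(zz')_m\int F\,dP$. So $P$ satisfies \eqref{simplex} if and only if
$\wt P$ has moment functional $\varphi^\LA$, that is, $\wt P=Q$. As $\wt P$ determines
$P$, there is at most one such $P$.

To find one, let $P^{[n]}$, for $n\ge1$, be the image of the probability measure
$r^nQ/(zz')_n$ under the projection $\om\mapsto\om/r$ onto $\Om$. For
$m=|\nu|\le n$, \eqref{radial} gives
$$
\int_\Om S_\nu\,dP^{[n]}=\frac{\varphi^\LA(p_1^{n-m}S_\nu)}{(zz')_n}
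=\frac{w(\nu)\,d(\nu)}{(zz')_m}.
$$
Since $\Om$ is compact, the sequence $P^{[n]}$ has a weak limit point, and this limit
satisfies \eqref{simplex}.
\end{proof}

\section{Appendix: The Frobenius--Schur functions}

For completeness we give the standard proof of Proposition \ref{prop.FS}; compare
\cite{ORV03}. Fix $N\ge\max(|\nu|,1)$. For $\la$ with $\ell(\la)\le N$, put
$l_i=\la_i+N-i$ and $n_j=\nu_j+N-j$. Multiplying the $i$th row in \eqref{aitken} by
$l_i!$ gives
$$
\frac{d(\la/\nu)}{d(\la)}
=\frac{\det[\,l_i(l_i-1)\cdots(l_i-n_j+1)\,]_{i,j=1}^N}{\prod_{i<j}(l_i-l_j)}.
$$
This is a symmetric polynomial in $l_1,\dots,l_N$ of degree $|\nu|$, with top
component $S_\nu(l_1,\dots,l_N)$.

Next, sum $(c(\square)+\frac12)^k-(c(\square)-\frac12)^k$ over the boxes of $\la$.
The sum telescopes along the diagonal hooks, and also along the rows. Comparing the
two results, we get
$$
p_k(\la)=\sum_{i=1}^N\Big[\big(l_i-N+\tfrac12\big)^k-\big(\tfrac12-i\big)^k\Big].
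$$
The right side is the $k$th power sum of $l_1,\dots,l_N$ plus symmetric terms of
lower degree. So, for $n\le N$, restriction to the diagrams with at most $N$ rows
maps the elements of $\Sym$ of degree at most $n$ bijectively onto the symmetric
polynomials in $l_1,\dots,l_N$ of degree at most $n$, and it respects top components.

Therefore exactly one element of degree at most $|\nu|$ satisfies \eqref{FS} on these
diagrams, and its top component is $S_\nu$. By uniqueness it does not depend on $N$,
so it satisfies \eqref{FS} on all of $\Y$. The same bijections show that an element of
$\Sym$ is determined by its values on $\Y$.

\end{document}
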